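\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{OldTheorem}{Theorem}
\renewcommand{\theOldTheorem}{\Alph{OldTheorem}}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\size}{size}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\ZR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\ZT{\mathbb T}
\def\ZI{\mathbb I}
\def\cS{\mathcal S}
\def\cB{\mathcal B}
\def\cG{\mathcal G}
\def\cM{\mathcal M}

\begin{document}
\title[Exact growth of triangular sums]{Everywhere divergence and the exact growth of triangular sums of double Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact order of growth of double Fourier sums over increasing rhombi. If the semi-axes differ by at most $\omega_k\nearrow\infty$, the sums of an $L^2$ function are $o(\sqrt{\log\omega_k})$ almost everywhere. Any smaller order can fail at every point for a real continuous function. If the difference stays bounded, the sums converge almost everywhere for functions in $L^p$, $p>1$. We also obtain everywhere divergence over balls whose centres move away from the origin slowly, and arbitrarily slowly in dimensions $d\ge3$.
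\end{abstract}
\maketitle

\section{Introduction}

By the theorems of Carleson \cite{Car} and Hunt \cite{Hunt}, the maximal partial sum operator is bounded on $L^p(\ZT)$, $1<p<\infty$. In several variables the answer depends on the shape of the summation regions. Let $\ZT=\ZR/2\pi\ZZ$ carry the normalized measure, and for $f\in L^1(\ZT^d)$ and $G\subset\ZR^d$ put
\[
S_Gf(z)=\sum_{n\in G\cap\ZZ^d}\widehat f(n)e^{in\cdot z}.
\]
C.~Fefferman \cite{Fef1} showed that for $f\in L^p(\ZT^2)$, $p>1$, the sums over the dilates of a fixed polygon around the origin converge a.e. He also found a continuous function whose unrestricted rectangular sums diverge everywhere \cite{Fef2}.

The triangular sums of a double series written in real form are the sums over the rhombi
\[
\Delta(A,B)=\left\{(u,v)\in\ZR^2:\ \frac{|u|}{A}+\frac{|v|}{B}\le1\right\},\qquad A,B>0 .
\]
We write $\rho(\Delta)=\max(A/B,B/A)$. For the open ball $U=U(\gamma,r)$ with centre $\gamma$ and radius $r$ we write $\tau(U)=|\gamma|/r$. A sequence of regions is \emph{complete} if it covers the whole space, and \emph{increasing} if each region lies in the next one. Our starting point is the following result.

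\begin{OldTheorem}[Karagulyan \cite{Kar}]\label{TA}
{\rm(a)} For some real $f\in C(\ZT^2)$ and some complete increasing sequence of rhombi with $\rho(\Delta_k)\to1$, the sums $S_{\Delta_k}f$ are unbounded almost everywhere.

{\rm(b)} For some $f\in C(\ZT^2)$ and some complete sequence of discs with $\tau(U_k)\to0$, the sums $S_{U_k}f$ are unbounded almost everywhere.
\end{OldTheorem}

We remove the exceptional set in (a), and we determine both how close to squares the rhombi can be and how fast the sums can grow.

\begin{theorem}\label{T1}
Let $\omega(R)\ge2$ be nondecreasing and unbounded, with $\omega(R)=O(R)$, and let $0<\psi(R)=o(\sqrt{\log\omega(R)})$ as $R\to\infty$. Then there are a real $f\in C(\ZT^2)$ and a complete increasing sequence $\Delta_k=\Delta(A_k,B_k)$ with $\rho(\Delta_k)\to1$ and $|A_k-B_k|\le\omega(A_k)$, such that
\[
\limsup_{k\to\infty}\frac{|S_{\Delta_k}f(z)|}{\psi(A_k)}=\infty\qquad\text{for every }z\in\ZT^2 .
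\]
\end{theorem}

Neither the unboundedness of $\omega$ nor the condition on $\psi$ can be relaxed.

\begin{theorem}\label{T2}
Let $\Delta_k=\Delta(A_k,B_k)$.

{\rm(a)} If $A_k\to\infty$ and $\sup_k|A_k-B_k|<\infty$, then $S_{\Delta_k}f\to f$ a.e. for all $f\in L^p(\ZT^2)$, $p>1$.

{\rm(b)} If the sequence is increasing and $|A_k-B_k|\le K$, where $K\ge2$, then
\[
\Big|\Big\{\sup_k|S_{\Delta_k}f|>\lambda\Big\}\Big|\le\frac{C\log K}{\lambda^2}\|f\|_2^2,\qquad\lambda>0,
\]
with an absolute constant $C$.

{\rm(c)} If the sequence is increasing and $|A_k-B_k|\le\omega_k$, where $2\le\omega_k\nearrow\infty$, then $S_{\Delta_k}f=o(\sqrt{\log\omega_k})$ a.e. for all $f\in L^2(\ZT^2)$.
\end{theorem}

Thus $\rho(\Delta_k)=1+O(1/A_k)$ is exactly the rate which guarantees convergence. Also, the exact order of growth over arbitrary increasing rhombi of diameter $R$ is $o(\sqrt{\log R})$, whereas the Menshov--Rademacher theorem gives $o(\log R)$.

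For rectangles close to squares, convergence under a bounded difference of the sides is due to Antonov \cite{Ant}, and Goginava \cite{Gog} recently proved its sharpness by an a.e. divergent example in $L^2$. That example is of the two-parameter type of \cite{Fef2}. Along increasing rectangles the sums of $L^2$ functions always converge a.e. (Tevzadze \cite{Tev}).

We also obtain the exact Weyl multiplier and the critical logarithmic smoothness. For rectangular sums, everywhere divergence with modulus of continuity $O(1/\log(1/\delta))$ was proved by Bakhvalov \cite{Bak}.

\begin{theorem}\label{T3}
{\rm(a)} Let $\Delta_k$ be a complete increasing sequence of rhombi with bounded $\rho(\Delta_k)$. If $\sum|\widehat f(n)|^2\log(|n|+2)<\infty$, then $S_{\Delta_k}f\to f$ a.e. This applies to every $f$ with modulus of continuity $O((\log(1/\delta))^{-\alpha})$, $\alpha>1/2$.

{\rm(b)} Let $0<w(R)=o(\log R)$. There is a real function $f$, with modulus of continuity $O((\log(1/\delta))^{-1/2})$ and with $\sum|\widehat f(n)|^2w(|n|)<\infty$, whose sums diverge everywhere along some complete increasing sequence of rhombi with $\rho(\Delta_k)\to1$.
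\end{theorem}

Finally, we strengthen Theorem \ref{TA}(b), where the centres are $o(r_k)$.

\begin{theorem}\label{T4}
Let $d\ge2$ and $\omega(r)\to\infty$. There are a real $f\in C(\ZT^d)$ and a complete sequence of balls $U_k=U(\gamma_k,r_k)$ with $\gamma_k\in\ZZ^d$, $r_k\to\infty$ and
\[
|\gamma_k|\le\omega(r_k)\,r_k^{1/3}\quad(d=2),\qquad\qquad|\gamma_k|\le\omega(r_k)\quad(d\ge3),
\]
such that $\limsup_k|S_{U_k}f(z)|=\infty$ for every $z\in\ZT^d$.
\end{theorem}

The examples develop the tree systems of \cite{Kar1,Kar}. Polynomials of controlled degree whose maximal sectorial sums are large in the $L^2$ sense were constructed in \cite{Kar2} from an example of Demeter \cite{Dem}. Here we need uniformly bounded polynomials whose maximal sums are large at every point. The main step in Theorem \ref{T2} is Lemma \ref{L8}. It extends the weak $L^2$ single annulus theorem of Lacey and Li \cite{LL} from a pencil of lines to any family of lines which do not cross near a strip. Its proof follows the scheme of Lacey and Thiele \cite{LT}.

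We do not reach centred balls, for which a.e. convergence is a well known open problem (see \cite{Zha}). For $d\ge3$, Theorem \ref{T4} with bounded $\gamma_k$ would solve that problem negatively: the centres would take finitely many values, and $|S_{U(\gamma,r)}f|=|S_{U(0,r)}(e^{-i\gamma\cdot z}f)|$. We do not know whether the exponent $1/3$ is optimal, or whether monotonicity is needed in Theorem \ref{T2}(b).

\section{Auxiliary lemmas}

The letters $c,C$ and the sign $\lesssim$ refer to positive absolute constants. We write $\ZI_E$ for the indicator of $E$ and $\spec P$ for the set of frequencies of a trigonometric polynomial $P$. The frequencies of auxiliary polynomials in $z=(x,y)$ are denoted by $(j,l)$. For a finite family $\cG$ of regions put
\[
\osc(\cG,P)(z)=\max_{G,G'\in\cG}|S_GP(z)-S_{G'}P(z)| .
\]

\begin{lemma}\label{L1}
There are absolute integers $Q\ge20$ and $\nu\ge1$ with the following property. For every $m\ge1$ there are a finite set $\cB\subset(0,1)$ of rationals and polynomials $F_n^r$, $0\le n<m$, $1\le r\le\nu$, such that $|F_n^r|\le1$ and
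\begin{gather}
\spec F_n^r\subset\{0<j<l,\ \tfrac12Q^{n+1}\le l\le\tfrac32Q^{n+1}\},\label{u1}\\
\max_{r\le\nu,\ \beta\in\cB}\Big|\sum_{n<m}S_{\{j\le\beta l\}}F_n^r(z)\Big|\ge cm,\qquad z\in\ZT^2.\label{u2}
\end{gather}
\end{lemma}

\begin{proof}
Let $D\ge100$ be an integer. Let $p_k^+$ be the Fej\'er mean of degree $D^k$ of $\ZI_{\{\cos t>0\}}$, and put $p_k^-=1-p_k^+$. Then $0\le p_k^\pm\le1$ and
\[
\delta_k(t):=|p_k^+(t)-\ZI_{\{\cos t>0\}}|\le\min\Big(1,\frac{C}{D^k|\cos t|}\Big).
\]
The sum $\delta=\sum_{k\ge1}\delta_k$ tends to zero a.e. as $D\to\infty$. Also $\delta(t)\le C+\log_D(1/|\cos t|)$, so $e^{2\delta(t)}\lesssim|\cos t|^{-1/2}$. By dominated convergence we can fix $D$ and $c_0>0$ with
\begin{equation}\label{u3}
\int_\ZT\exp\big(2\delta(t)-(\cos t)_+\big)\,dt\le e^{-2c_0}.
\end{equation}

Put $Q=20D$. For a word $\sigma\in\{\pm1\}^n$ let $\sigma|s$ be its prefix of length $s$, and set
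\[
\beta_\sigma=\frac12+\sum_{s=1}^n\sigma_s4^{-s},\qquad u_\sigma=Q^{n+1}(\beta_\sigma,1)\in\ZZ^2,\qquad t_\sigma=u_\sigma\cdot z+\varphi_n .
\]
Here $\varphi_0,\varphi_1,\dots$ are independent random phases, uniform on $\ZT$. Let $\cB$ consist of the $\beta_\sigma$ with $\sigma$ of length $m$, and define
\[
F_n=\sum_{\sigma\in\{\pm1\}^n}e^{it_\sigma}\pi_\sigma,\qquad\pi_\sigma=\prod_{s=0}^{n-1}p_{n-s}^{\sigma_{s+1}}(t_{\sigma|s}).
\]
Summing over $\sigma_n,\sigma_{n-1},\dots$ in turn gives $\sum_\sigma\pi_\sigma=1$, so $|F_n|\le1$.

Each frequency of $e^{it_\sigma}\pi_\sigma$ has the form $(j,l)=u_\sigma+\sum_{s<n}k_su_{\sigma|s}$ with $|k_s|\le D^{n-s}$. Since $|\beta_\sigma-\beta_{\sigma|s}|\le4^{-s}/3$, we get
\[
|l-Q^{n+1}|\le Q^{n+1}/19,\qquad|j-\beta_\sigma l|\le Q^{n+1}4^{-n}/12 .
\]
Hence $|j/l-\beta_\sigma|<4^{-n}/6$, and \eqref{u1} follows. On the other hand, $|\beta-\beta_\sigma|\ge4^{-n}/6$ for every $\beta\in\cB$. So $S_{\{j\le\beta l\}}$ keeps the whole term $e^{it_\sigma}\pi_\sigma$ if $\beta_\sigma<\beta$, and removes it otherwise.

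Fix $z$. Define a word $\sigma$ of length $m$ recursively: put $t_n=t_{\sigma|n}$, and let $\sigma_{n+1}=1$ exactly when $\cos t_n>0$. The variables $t_n$ are independent and uniform. For $\beta=\beta_\sigma$, the term with index $\sigma|n$ is kept exactly when $\cos t_n>0$. The other terms of $F_n$ have total modulus
\[
1-\pi_{\sigma|n}\le\sum_{s<n}\delta_{n-s}(t_s).
\]
Therefore
\[
\Re\sum_{n<m}S_{\{j\le\beta l\}}F_n(z)\ge\sum_{n<m}\big((\cos t_n)_+-2(1-\pi_{\sigma|n})\big)\ge\sum_{n<m}\big((\cos t_n)_+-2\delta(t_n)\big).
\]
By \eqref{u3} and Markov's inequality, the last sum exceeds $c_0m$ except with probability at most $e^{-c_0m}$.

For each $\beta\in\cB$ the polynomial $\sum_nS_{\{j\le\beta l\}}F_n$ is bounded by $m$ and has degree at most $2Q^m$. By Bernstein's inequality, \eqref{u2} holds with $c=c_0/2$ as soon as it holds with $c=c_0$ on a fixed net of $CQ^{2m}$ points. For $\nu$ independent copies of the construction, the latter fails with probability at most $CQ^{2m}e^{-c_0\nu m}$. This is less than $1$ for all $m$ if $\nu$ is large.
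\end{proof}

Next we make the polynomials bounded by adding frequencies with $l<0$. This is an explicit correction of Nehari's type. A related recursion was used by Fournier \cite{Fou}.

\begin{lemma}\label{L2}
Let $m\ge1$ and $L=2Q^m$. There are polynomials $P_1,\dots,P_\nu$ with $|P_r|\le1$ and $\spec P_r\subset[-L,L]^2\setminus\{l=0\}$, such that
\[
\max_{r\le\nu,\ \beta\in\cB}|S_{\{l>0,\ j\le\beta l\}}P_r(z)|\ge c\sqrt m,\qquad z\in\ZT^2 .
\]
\end{lemma}

\begin{proof}
Fix $r$ and write $F_n=F_n^r$. Put $R_n=2\sqrt{n+1}$, $G_0=0$ and
\[
G_{n+1}=G_n+F_n-\overline{F_n}\,G_n^2/R_n^2 .
\]
If $|G_n|\le R_n$, then
\begin{align*}
|G_{n+1}|^2&\le|G_n|^2+2\big(1-|G_n|^2/R_n^2\big)\Re(F_n\overline{G_n})+4\\
&\le|G_n|^2+\frac{2}{R_n}\big(R_n^2-|G_n|^2\big)+4\le R_{n+1}^2 .
\end{align*}
By \eqref{u1} and induction, $G_n$ has degree at most $2Q^n$ in each variable. Hence the frequencies of $\overline{F_n}G_n^2$ satisfy $l\le-Q^{n+1}/2+4Q^n<0$. It remains to take $P_r=G_m/R_m$ and use \eqref{u2}.
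\end{proof}

\begin{lemma}\label{L3}
Let $L=2Q^m$, let $M\ge100\nu L$ be an integer, and put $N=2ML$. There are a real polynomial $g$ with $|g|\le1$ and $\spec g\subset\{N<|n_1|+|n_2|\le3N\}$, and a finite increasing chain $\cG$ of rhombi $\Delta(A,B)$ with $N\le A\le B\le2N$ and $B-A\le5L$, such that $\osc(\cG,g)\ge c\sqrt m$ everywhere.
\end{lemma}

\begin{proof}
Let $P_1',\dots,P'_{3\nu}$ be the list $P_1,P_1,iP_1,\dots,P_\nu,P_\nu,iP_\nu$. Put
\[
P=\frac1{3\nu}\sum_{r=1}^{3\nu}e^{10irLx}P_r',\qquad g(x,y)=\Re\big(e^{iNx}P(x,M(y-x))\big).
\]
A frequency $(j,l)$ of $P$ has $0<j<M/2$ and $0<|l|\le L$. It gives rise to the frequencies $\pm(N+j-Ml,Ml)$ of $g$, which lie in the required region.

To $0<a<M/2$ and $0\le\beta<1$ assign the rhombus with $A=N+a$ and $B=A/(1-\beta/M)$. Then $0\le B-A\le A/(M-1)\le5L$. If $l<0$, the point $(N+j-Ml,Ml)$ is outside this rhombus, because its first coordinate exceeds $A$. If $l>0$, it belongs to the rhombus exactly when $j\le a+\beta l$.

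For $r=1,\dots,3\nu$ in turn, take first $(a,\beta)=(10rL-5L,0)$, and then $(10rL,\beta)$ with $\beta\in\cB$ in increasing order. Since $B-A\le5L$, these rhombi form an increasing chain $\cG$. The sums of $g$ corresponding to $(10rL,\beta)$ and $(10rL-5L,0)$ differ by
\[
\frac1{3\nu}\Re\Big(e^{i(N+10rL)x}\,\big(S_{\{l>0,\ j\le\beta l\}}P_r'\big)(x,M(y-x))\Big).
\]
By Lemma \ref{L2}, at each point three of these differences have the form $\Re w$, $\Re(w\zeta)$, $\Re(iw\zeta^2)$, where $|w|\ge c\sqrt m$ and $|\zeta|=1$. The identity $w\zeta^2=2(\Re\zeta)w\zeta-w$ shows that one of them has modulus at least $|w|/4$.
\end{proof}

We turn to the upper estimate, and work on $\ZR^2$ until Lemma \ref{L8}. Let $b:\ZR\to\ZR$ satisfy $|b(a)-b(a')|\le|a-a'|/20$. For $\zeta=(\xi,\eta)$ put $\Phi_a(\zeta)=\eta-a-b(a)\xi$, and let $H_a$ be the Fourier projection onto $\{\Phi_a<0\}$. Fix a Schwartz function $f$ with $\widehat f$ supported in $\{|\xi|\le1\}$, a measurable function $a(z)$, and a set $E$ of finite positive measure. Our aim is the inequality
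\begin{equation}\label{u4}
\int_E|H_{a(z)}f(z)|\,dz\lesssim\|f\|_2|E|^{1/2}.
\end{equation}

For $|\xi|\le2$ the equation $\Phi_a(\zeta)=0$ has a unique solution $a=\ell(\zeta)$, which we call the \emph{level} of $\zeta$. For every $a$ we have
\begin{equation}\label{u5}
\Phi_a(\zeta)=\theta\cdot(\ell(\zeta)-a)\qquad\text{with some }\theta\in[0.9,1.1].
\end{equation}
For a dyadic interval $I=[a_I,a_I+|I|)$ write $I[\alpha,\beta]=[a_I+\alpha|I|,a_I+\beta|I|]$, and let $3I$ be the union of $I$ and its two dyadic neighbours.

Take a smooth $\Theta$ equal to $1$ on $(-\infty,-6]$ and to $0$ on $[-5,\infty)$. Put $\Theta_I=\Theta(\Phi_{a_I}/|I|)$ and $m_I=\Theta_I-\Theta_{I'}$, where $I'$ is the parent of $I$. By \eqref{u5}, in the strip $|\xi|\le2$ the function $m_I$ vanishes unless $-17\le\Phi_{a_I}/|I|\le-5$, and the telescoping series $\sum_{I\ni a}m_I$ converges boundedly to $\ZI_{\{\Phi_a<0\}}$.

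Choose smooth cutoffs $\chi$ and $\vartheta$, equal to $1$ on $[-1,1]$ and $[-17,-5]$, and supported in $[-2,2]$ and $[-18,-4.4]$, respectively. Define
\[
\widehat\phi_I=|I|^{-1/2}\chi(\xi)\vartheta(\Phi_{a_I}/|I|),\qquad\widehat\psi_I=|I|^{-1/2}\chi(\xi)m_I .
\]
These functions are supported at levels in $I[-20,-4]$. Expand $\widehat f\widehat\phi_I$ in a Fourier series of period $20$ in the coordinates $(\xi,\Phi_{a_I}/|I|)$. We find that the inverse Fourier transform of $m_I\widehat f$ is an absolute constant times $\sum_s\alpha_s\psi_s$, where $\alpha_s=\langle f,\phi_s\rangle$. Here the \emph{tiles} $s=(I_s,z_s)$ have $I_s=I$, the points $z_s$ run over the lattice $(x+b(a_I)y,|I|y)\in\frac{\pi}{10}\ZZ^2$, and $\phi_s,\psi_s$ are the translates of $\phi_I,\psi_I$ by $z_s$. The \emph{height} of $s$ is $h_s=1/|I_s|$. By Fatou's lemma, \eqref{u4} follows from the same bound for
\[
\Lambda(\cS)=\int_E\Big|\sum_{s\in\cS}\alpha_s\psi_s(z)\ZI_{I_s}(a(z))\Big|\,dz,
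\]
where $\cS$ is an arbitrary finite set of tiles.

Each $I[-22,2]$ lies in an interval $\tilde I$ of length $128|I|$ from one of the two nested grids $\{2^k([0,1)+j+(-1)^k\epsilon)\}_{j,k\in\ZZ}$, $\epsilon\in\{0,1/3\}$. Splitting $\cS$ into a bounded number of parts, we assume from now on that
\begin{itemize}
\item all $\tilde I_s$ belong to one grid, and $\tilde I_s$ determines $I_s$;
\item different heights differ by a factor of at least $128$.
\end{itemize}
In particular, $h_s>h_{s'}$ implies $|\tilde I_s|\le|I_{s'}|$. Therefore
\begin{equation}\label{u6}
h_s>h_{s'},\ \ \langle\phi_s,\phi_{s'}\rangle\ne0\quad\Longrightarrow\quad\tilde I_s\subset I_{s'}[-21,-3].
\end{equation}

Put $|z|_{\tau,h}=\max(|x+b(\tau)y|,|y|/h)$. This norm does not increase with $h$, and it changes by a bounded factor when $\tau$ moves by at most $128/h$. Apart from the factor $|I|^{-1/2}$, the functions $\widehat\phi_I,\widehat\psi_I$ are uniformly smooth in the coordinates used above. So for $\tau\in\tilde I_s$
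\begin{equation}\label{u7}
|\phi_s|+|\psi_s|+|\partial_x\phi_s|+|\partial_x\psi_s|\lesssim h_s^{-1/2}(1+|z-z_s|_{\tau,h_s})^{-20},
\end{equation}
and the centres of the tiles with the interval $I_s$ are $c$-separated in $|\cdot|_{\tau,h_s}$.

A \emph{top} is a triple $t=(z_t,\tau,h)$, where $z_t\in\ZR^2$, $h\in2^\ZZ$, and $\tau$ is an integer multiple of the least length $|I_s|$ in our original set of tiles. Let $U_t=\{|z-z_t|_{\tau,h}\le1\}$, and let $I_t$ be the grid interval of length $128/h$ containing $\tau$. We write $s\prec t$ if
\[
h_s\le h,\qquad\tau\in\tilde I_s,\qquad z_s\in U_t .
\]
If moreover $\tau\in3I_s$, we call $s$ \emph{lacunary} for $t$. A set of tiles is \emph{covered} by a family of tops if each of its tiles satisfies $s\prec t$ for some $t$ in the family. Define
\begin{gather*}
d(t)=\frac1h\int_{E\cap a^{-1}(I_t)}\frac{dz}{(1+|z-z_t|_{\tau,h})^{5}},\qquad\dens\cS=\sup_{s\in\cS,\ s\prec t}d(t),\\
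\size\cS=\sup_t\Big(\frac1h\sum_{s\in\cS\text{ lacunary for }t}|\alpha_s|^2\Big)^{1/2}.
\end{gather*}
Clearly $\dens\cS\lesssim1$, and $|\alpha_s|\le h_s^{1/2}\size\cS$ for $s\in\cS$.

To a top we attach the coordinates $X=x-x_t+b(\tau)(y-y_t)$, $Y=y-y_t$. Write $\langle u\rangle=(1+u^2)^{1/2}$. If $s\prec t$, then $|X_s|\le1$, $|Y_s|\le h$, and the right side of \eqref{u7} is at most
\[
Ch_s^{-1/2}\langle X\rangle^{-10}\langle(Y-Y_s)/h_s\rangle^{-10}.
\]
The tiles $s\prec t$ of a given height share the same $I_s$, so only $O(1)$ of them have $Y_s$ in any given interval of length $h_s$.

\begin{lemma}\label{L4}
Let $\Gamma$ be $\sum\alpha_s\phi_s$ or $\sum\alpha_s\psi_s$, taken over a set of tiles lacunary for $t$. Then for every $X$
\[
\int_\ZR\langle Y/h\rangle^2\big(|\Gamma|^2+|\partial_X\Gamma|^2\big)\,dY\lesssim\langle X\rangle^{-20}\sum|\alpha_s|^2 .
\]
\end{lemma}

\begin{proof}
The frequency dual to $Y$ is $\tau+\Phi_\tau(\zeta)$. By \eqref{u5}, for fixed $X$ the spectra of $\phi_s$ and $\psi_s$ in $Y$ lie in
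\begin{equation}\label{u8}
[\tau-25/h_s,\ \tau-2/h_s].
\end{equation}
These intervals are disjoint for different heights, and neither $\partial_X$ nor multiplication by $Y$ enlarges them. So it suffices to treat a single height. That case follows from \eqref{u7}, the inequality $|Y|/h\le1+|Y-Y_s|/h_s$ and the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{L5}
For any $\mu>0$ one can remove from $\cS$ a set covered by tops with $\sum h\lesssim|E|/\mu$, so that the remaining set has density at most $\mu$.
\end{lemma}

\begin{proof}
For each $s$ with $\dens\{s\}>\mu$ choose a top $t\succ s$ with $d(t)>\mu$. For some $k\ge0$ it satisfies
\[
|E\cap a^{-1}(I_t)\cap2^kU_t|\ge c\mu2^{4k}h .
\]
Fix $k$. Go through the corresponding tops in order of decreasing height, and select a top if $2^kU_t\times I_t$ misses the sets of this form selected earlier. The selected tops have $\sum h\lesssim2^{-4k}|E|/\mu$.

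Let $t'\succ s$ be any of the tops corresponding to $k$. There is a selected $t$ with $h\ge h'$, $I_t\subset I_{t'}$ and $2^kU_t\cap2^kU_{t'}\ne\varnothing$. Then $\tau\in I_{t'}\subset\tilde I_s$ and $|\cdot|_{\tau,h}\lesssim|\cdot|_{\tau',h'}$, so $z_s\in C2^kU_t$. It remains to cover $C2^kU_t$ by $O(4^k)$ translates of $U_t$ and to sum over $k$.
\end{proof}

\begin{lemma}\label{L6}
If $\size\cS\le2\lambda$, then one can remove from $\cS$ a set covered by tops with $\sum h\lesssim\|f\|_2^2/\lambda^2$, so that the remaining set has size at most $\lambda$.
\end{lemma}

\begin{proof}
As long as possible, choose a top $t$ for which the set $\cS_t$ of remaining lacunary tiles satisfies $\sum_{\cS_t}|\alpha_s|^2>\lambda^2h$, taking $\tau$ minimal. Then remove all tiles with $h_s\le h$, $\tau\in\tilde I_s$ and $z_s\in3U_t$. They are covered by nine tops of height $h$. The chosen values of $\tau$ do not decrease.

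Let $\cS^*$ be the union of the sets $\cS_t$, and put $\Sigma=\sum_{\cS^*}|\alpha_s|^2\ge\lambda^2\sum h$. Since $\Sigma\le\|f\|_2\|\sum_{\cS^*}\alpha_s\phi_s\|_2$, it is enough to prove
\begin{equation}\label{u9}
\Big\|\sum_{s\in\cS^*}\alpha_s\phi_s\Big\|_2^2\lesssim\Sigma .
\end{equation}
Tiles of equal height with different intervals give orthogonal functions. So by \eqref{u7} the pairs of equal height contribute $O(\Sigma)$ to \eqref{u9}.

For a chosen top $t$ let $\mathcal R_t$ be the set of $s'\in\cS^*$ with $h_{s'}\le h$ and $\tau\in I_{s'}[-21,-3]$, and put
\[
\Gamma_t=\sum_{s\in\cS_t}\alpha_s\phi_s,\qquad\Psi_t=\sum_{s'\in\mathcal R_t}\alpha_{s'}\phi_{s'} .
\]
The pairs $s\in\cS_t$, $s'\in\cS^*$ with $h_s>h_{s'}$ contribute exactly $\langle\Gamma_t,\Psi_t\rangle$. Indeed, by \eqref{u6} each nonzero term has $s'\in\mathcal R_t$. Conversely, let $s\in\cS_t$ and $s'\in\mathcal R_t$. If $h_{s'}=h_s$, or if $h_{s'}>h_s$ and $\langle\phi_s,\phi_{s'}\rangle\ne0$, then $\tau\in I_s[-21,-3]$, which contradicts $\tau\in3I_s$.

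We claim that for small $c$ the sets $V_s=\{|z-z_s|_{\tau,h_s}<c\}$, $s\in\mathcal R_t$, are disjoint. For equal heights this is clear. Let $s',s''\in\mathcal R_t$ with $h_{s'}>h_{s''}$, $s'\in\cS_{t'}$ and $s''\in\cS_{t''}$. Both $\tau$ and $\tau'$ lie in $\tilde I_{s'}$, so $\tau'\in I_{s''}[-22,-2]$. Thus $\tau'\in\tilde I_{s''}$ and $\tau'<\tau''$. So $t'$ was chosen before $t''$, and $s''$ was not removed at that step. This forces $z_{s''}\notin3U_{t'}$. As $z_{s'}\in U_{t'}$, we get $|z_{s''}-z_{s'}|_{\tau',h_{s'}}>2$, and the claim follows.

Let $W=\langle X\rangle^{-1}\langle Y/h\rangle^{-1}$, and let $\cM_2$ be the strong maximal operator in the coordinates $X,Y$. By \eqref{u7} and the claim, for $v\in L^2$
\[
\int|\Psi_tWv|\lesssim\lambda\sum_{s\in\mathcal R_t}\int_{V_s}W\cM_2v\lesssim\lambda\|W\|_2\|v\|_2\lesssim\lambda h^{1/2}\|v\|_2 .
\]
Lemma \ref{L4} gives $\|\Gamma_t/W\|_2\lesssim\lambda h^{1/2}$. Hence $|\langle\Gamma_t,\Psi_t\rangle|\lesssim\lambda^2h$, and summation over $t$ proves \eqref{u9}.
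\end{proof}

\begin{lemma}\label{L7}
Suppose $s\prec t$ for all $s\in\cS$, $\dens\cS\le\mu$ and $\size\cS\le\lambda$. Then $\Lambda(\cS)\lesssim\lambda\mu h$.
\end{lemma}

\begin{proof}
The function $r(Y)=\min_{s\in\cS}(h_s+|Y-Y_s|)$ is $1$-Lipschitz, and $r(Y)\ge|Y|-h$. At a point $(X,Y)$ we call a tile \emph{short} if $h_s\le4r(Y)$, and \emph{long} otherwise.

Put $w_s(Y)=(1+|Y-Y_s|/h_s)^{-3}$. Since $d(z_s,\tau,h_s)\le\mu$, the points at which $s$ is short contribute at most
\[
C\lambda\mu h_s\sup_{\{r\ge h_s/4\}}w_s\lesssim\lambda\mu\int_{\{r\ge h_s/8\}}w_s(Y)\,dY .
\]
We have $1+|Y-Y_s|/h_s\ge r(Y)/h_s$. So the sum of $w_s(Y)$ over the tiles of one height $h'\le8r(Y)$ is $O((h'/r(Y))^2)$. Summing over heights, we see that the short tiles contribute at most
\[
C\lambda\mu\int_\ZR\min\big(1,h/r(Y)\big)^2\,dY\lesssim\lambda\mu h .
\]

Long tiles occur only where $r(Y)<h$. By Vitali's lemma this set is covered by intervals $J_i\subset[-3h,3h]$, with centres $Y_i$ and lengths $r_i=r(Y_i)$, such that the intervals $\frac15J_i$ are disjoint. Let $t_i$ be the top with centre $(0,Y_i)$, the same $\tau$, and height $h_i\in[r_i,2r_i)$. The tile which attains the minimum $r(Y_i)$ satisfies $s\prec t_i$, so $d(t_i)\le\mu$. A tile which is long at some $Y\in J_i$ has $h_s>2r_i$, whence $I_s\subset I_{t_i}$. Therefore, inside $E\cap([k,k+1]\times J_i)$, $k\in\ZZ$, the sum over the long tiles vanishes outside a set of measure
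\begin{equation}\label{u10}
O(\mu r_i\langle k\rangle^5).
\end{equation}

We estimate this sum at a point $z\in[k,k+1]\times J_i$. If $s$ is not lacunary and $a(z)\in I_s$, then $|I_s|\le|a(z)-\tau|\le128|I_s|$. Such tiles have $O(1)$ heights and give $O(\lambda\langle k\rangle^{-10})$.

Split the lacunary tiles into three classes, according to the third of $3I_s$ which contains $\tau$. Let $\Gamma=\sum\alpha_s\psi_s$ be the full sum over one class, and put $\Gamma_k^*(Y)=\sup_{k\le X\le k+1}|\Gamma(X,Y)|$. Within the class, $a(z)\in I_s$ means that $\lfloor\tau h_s\rfloor-\lfloor a(z)h_s\rfloor$ takes a prescribed value. This integer is monotone in $h_s\in2^\ZZ$. So the tiles to be summed at $z$ are those whose heights lie in a certain interval, situated above $r_i$.

By \eqref{u8} and the separation of heights, for any height $h'$ that occurs, the part of $\Gamma$ with $h_s\ge h'$ is the convolution of $\Gamma$ in $Y$ with a modulated Schwartz kernel of scale $h'$. Our sum is a difference of at most two such parts with $h'\ge r_i$. Hence it is $O(\inf_{J_i}\cM_1\Gamma_k^*)$, where $\cM_1$ is the Hardy--Littlewood maximal operator. Lemma \ref{L4} gives $\|\Gamma_k^*\|_2\lesssim\lambda h^{1/2}\langle k\rangle^{-10}$. By \eqref{u10}, the non-lacunary long tiles together with those of this class contribute at most
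\[
C\mu\sum_k\langle k\rangle^5\Big(\lambda h\langle k\rangle^{-10}+\int_{-3h}^{3h}\cM_1\Gamma_k^*\Big)\lesssim\lambda\mu h .\qedhere
\]
\end{proof}

\begin{lemma}\label{L8}
Let $\lambda_1,\lambda_2,\dots$ be affine functions with $\lambda_1\le\lambda_2\le\cdots$ on $[\xi_0-20r,\xi_0+20r]$. If the spectrum of $f\in L^2(\ZT^2)$ lies in $\{|n_2-\xi_0|<r\}$, then
\[
\Big\|\sup_k|S_{\{n_1\le\lambda_k(n_2)\}}f|\Big\|_{L^{2,\infty}(\ZT^2)}\lesssim\|f\|_2 .
\]
\end{lemma}

\begin{proof}
We first finish the proof of \eqref{u4}. Normalize $\|f\|_2^2=|E|$ there. For large $n$ we have $\dens\cS\le4^n$ and $\size\cS\le2^n$. Lemmas \ref{L5} and \ref{L6} let us pass from $n$ to $n-1$ by removing tiles covered by tops with $\sum h\lesssim4^{-n}|E|$. By Lemma \ref{L7} the removed tiles contribute at most
\[
C\min(1,4^n)\,2^n4^{-n}|E|=C2^{-|n|}|E|
\]
to $\Lambda(\cS)$. Tiles which are never removed have $\alpha_s=0$. Summing over $n\in\ZZ$ we obtain \eqref{u4}. It means that the maximum of $|H_af|$ over any finite set of $a$ satisfies a uniform weak $L^2$ bound.

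In the lemma we may suppose that $f$ is a polynomial and that $k$ runs over a finite set. After raising all $\lambda_k$ by a small constant, no frequency of $f$ lies on any of the lines. Write $\lambda_k(\xi_0+r\xi)=a_k+b_k\xi$. The ordering at $\xi=\pm20$ gives $|b_k-b_{k'}|\le|a_k-a_{k'}|/20$, so $b_k=b(a_k)$ for an admissible function $b$.

Take a Schwartz function $\varphi$ with compact spectrum and $|\varphi|\ge1$ on $[0,1]^2$, and put
\[
f_\varepsilon(x,y)=e^{-i\xi_0x/r}f(y,x/r)\varphi(\varepsilon x,\varepsilon y).
\]
For small $\varepsilon$ its spectrum lies in $\{|\xi|\le1\}$, and $H_{a_k}f_\varepsilon=(S_{\{n_1\le\lambda_k(n_2)\}}f)_\varepsilon$. Apply the weak bound to $f_\varepsilon$, multiply it by $\varepsilon^2$ and let $\varepsilon\to0$.
\end{proof}

The boundary of a ball has no vertex, so for Theorem \ref{T4} we need full half-planes instead of the wedges of Lemma \ref{L2}. The small exceptional set is treated by the device of Kahane and Katznelson \cite{KK}.

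\begin{lemma}\label{L9}
For every $K>0$ there are a polynomial $P$ with $|P|\le1$ and a finite family $\mathcal H$ of half-planes $\{j\le a+\beta l\}$, with rational $\beta\in(0,1)$, such that $\osc(\mathcal H,P)\ge K$ everywhere on $\ZT^2$.
\end{lemma}

\begin{proof}
Let $n$ be large and apply Lemma \ref{L2} with $m=n^4$. Write $T^*=\max_{\beta\in\cB}|S_{\{j\le\beta l\}}T|$. If $T$ has degree at most $2L$, split its spectrum into the row $l=0$ and $O(m)$ strips to which Lemma \ref{L8} applies. The Cauchy--Schwarz inequality gives $\|T^*\|_1\lesssim\sqrt m\|T\|_2$.

For some $r$, the polynomial $F=S_{\{l>0\}}P_r$ has $F^*\ge c\sqrt m$ on a set of measure at least $1/\nu$. By the M.~Riesz theorem $\|F\|_4\lesssim1$. Let $T$ be the de la Vall\'ee Poussin mean of order $L$ of $F\ZI_{\{|F|\le\lambda\}}$. Then $|T|\lesssim\lambda$ and $\|T-F\|_2\lesssim1/\lambda$. Taking for $\lambda$ a large absolute constant, we get $|T|\lesssim1$ and $T^*>cn^2$ on an open set of measure at least $1/(2\nu)$.

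By averaging, some $n$ translates of this open set cover the torus except for a compact set $E$ with $|E|\le\theta^n$, where $\theta=1-1/(2\nu)$. Let $T_1,\dots,T_n$ be the corresponding translates of $T/n$.

Choose a positive polynomial $u$ with $u\ge1$ on $E$ and $\widehat u(0)\le2\theta^n$. Choose a rational $\beta_0\in(0,1)$ such that the line $j=\beta_0l$ meets $\spec u$ only at the origin. The polynomial $v=\widehat u(0)+2S_{\{j<\beta_0l\}}u$ has real part $u$. On a closed disc in the right half-plane containing the range of $v$, the logarithm is a uniform limit of algebraic polynomials. Hence the smooth function $G=\log(v/\widehat u(0))$ has mean zero and spectrum in $\{j<\beta_0l\}$. Moreover,
\[
|\Im G|\le\pi/2,\qquad S_{\{j\le\beta_0l\}}\Im G=G/2i,\qquad\Re G\ge cn\ \text{ on }E .
\]
So a long partial sum $T_0$ of the Fourier series of $\Im G$ satisfies $|T_0|\le2$, and $|S_{\{j\le\beta_0l\}}T_0|\ge cn$ on $E$.

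Let $J$ exceed the degrees of $T_0,\dots,T_n$, and put $P=\sum_{r=0}^ne^{10irJx}T_r$. Then $|P|\lesssim1$. For $\beta\in\cB\cup\{\beta_0\}$, the sums of $P$ with $a=10rJ$ and $a=10rJ-5J$ differ by $e^{10irJx}S_{\{j\le\beta l\}}T_r$. At each point one of these differences has modulus at least $cn$. It remains to normalize $P$.
\end{proof}

\section{Proof of theorems}

All three examples are assembled in the same way. Let $g_s$ be real polynomials with $|g_s|\le1$, and let $\cG_s$ be finite families of regions. Suppose that every region of $\cG_s$ contains $\spec g_{s'}$ for $s'<s$ and misses it for $s'>s$. If $\varepsilon_s>0$ and $\sum\varepsilon_s<\infty$, then $f=\sum\varepsilon_sg_s$ is real and continuous, and
\begin{equation}\label{p1}
\osc(\cG_s,f)=\varepsilon_s\osc(\cG_s,g_s).
\end{equation}
The sequence of regions is obtained by listing $\cG_1,\cG_2,\dots$ in turn.

\begin{proof}[Proof of Theorem \ref{T1}]
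There are arbitrarily large $R$ with $\omega(4R)\le\omega(R)^2$, since otherwise $\omega(4^kR_0)\ge2^{2^k}$ for some $R_0$ and all $k$. For such an $R$ take the largest $m$ for which $L=2Q^m$ satisfies $L^3\le\omega(R)$, and put $M=\lceil R/(2L)\rceil$. If $R$ is large, then $M\ge100\nu L$ and $R\le N=2ML\le2R$. The rhombi of Lemma \ref{L3} then satisfy
\[
R\le A\le4R,\qquad B-A\le5L\le\omega(A),\qquad\log\omega(A)\le2\log\omega(R)\lesssim m,
\]
and $\rho\le1+5L/R=1+O(R^{-2/3})$.

Choose such numbers $R_s$ with $R_{s+1}\ge6R_s$, so large that $\psi(A)\le4^{-s}\sqrt{m_s}$ on $[R_s,4R_s]$. Lemma \ref{L3} provides $g_s$ and $\cG_s$, and the chains $\cG_s$ join into a complete increasing sequence. Take $\varepsilon_s=2^{-s}$. By \eqref{p1}, for every $z$ and $s$ some $\Delta(A,B)\in\cG_s$ satisfies
\[
|S_{\Delta(A,B)}f(z)|\ge c2^{-s}\sqrt{m_s}\ge c2^s\psi(A).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
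(a) Let $\mathcal Cf=\sup_J|S_{J\times\ZR}f|$, the supremum being over bounded intervals, and put
\[
\mathcal Df(x,y)=\sum_\pm\int_\ZT\mathcal Cf(x+u,y\pm u)\,du .
\]
By the Carleson--Hunt theorem, $\mathcal D$ is bounded on $L^p$ for $1<p<\infty$. The sum of $f$ over a diagonal segment $\{n_1\in J,\ n_1\pm n_2=q\}$ equals
\[
\int_\ZT S_{J\times\ZR}f(x+u,y\pm u)e^{-iqu}\,du,
\]
so it is dominated by $\mathcal Df$.

If $|A-B|\le K$, the lattice points between $\Delta(A,B)$ and $\Delta(A,A)$ form $O(K+1)$ such segments. Hence $|S_{\Delta_k}f-S_{\Delta(A_k,A_k)}f|\lesssim(K+1)\mathcal Df$. For a polynomial the left side vanishes for large $k$, so by density it tends to zero a.e. for every $f\in L^p$. Finally, $S_{\Delta(A_k,A_k)}f\to f$ a.e. by \cite{Fef1}.

(b) We may assume that the sequence is finite and that $\spec f$ lies in its last rhombus. By symmetry we may also assume that $\spec f$ lies in the closed first quadrant. We split the spectrum as in Tevzadze's argument \cite{Tev}. Let $k(n)$ be the first $k$ with $n\in\Delta_k$. Then $n_1\le A_{k(n)}/2$ or $n_2\le B_{k(n)}/2$. The two cases are symmetric, so we suppose that the second holds on $\spec f$.

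Put $\xi_i=(21/20)^i$, $i\ge0$. Let $f_i$ be the part of $f$ with $\xi_i\le n_2<\xi_{i+1}$, and
\[
f_i^*=\sup_k|S_{\Delta_k}f_i|+\sup_k|S_{\Delta(A_k,A_k)}f_i| .
\]
If $B_k<2\xi_i$, then $S_{\Delta_k}f_i=0$. For the other $k$ the functions $A_k(1-\xi/B_k)$ increase with $k$ on $[0,2\xi_i]$. The functions $A_k-\xi$ increase with $k$ everywhere. Lemma \ref{L8}, with centre $\xi_i$ and $r=\xi_i/20$, gives $\|f_i^*\|_{2,\infty}\lesssim\|f_i\|_2$.

Fix a rhombus $\Delta(A,B)$ of the sequence, and let $i_0$ be the first $i$ with $\xi_i>B/K$. For integers $0\le n_2<\xi_{i_0}$ we have $|A(1-n_2/B)-(A-n_2)|\le2$. So in this range $\Delta(A,B)$ and $\Delta(A,A)$ differ by at most five diagonal segments. Both rhombi lie in $\{n_2\le B+K\}$, and $B+K\le2K\xi_{i_0}$. Hence for a fixed integer $q\lesssim\log K$
\[
|S_{\Delta(A,B)}f|\le|S_{\Delta(A,A)}f|+5\mathcal Df+\sum_{i_0\le i<i_0+q}f_i^* .
\]
The supremum of the first term is bounded in $L^2$ by Carleson's theorem for $u\mapsto f(x+u,y+u)$. The last term is at most $2\sup_jZ_j$, where $Z_j=\sum_{jq\le i<(j+1)q}f_i^*$. The space $L^{2,\infty}$ is normable, so
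\[
\lambda^2\Big|\Big\{\sup_jZ_j>\lambda\Big\}\Big|\lesssim\sum_j\Big(\sum_{jq\le i<(j+1)q}\|f_i\|_2\Big)^2\le q\|f\|_2^2 .
\]

(c) For large $j$ let $k_j$ be the last $k$ with $\log\omega_k\le2^j$. Let $f_j$ be the part of $f$ with spectrum in $\Delta_{k_j}\setminus\Delta_{k_{j-1}}$, and put $Y_j=2^{-j/2}\max_{k\le k_j}|S_{\Delta_k}f_j|$. By (b) we have $\sum_j|\{Y_j>\varepsilon\}|\lesssim\varepsilon^{-2}\|f\|_2^2$, so $Y_j\to0$ a.e. If $k_{j-1}<k\le k_j$, then $\log\omega_k>2^{j-1}$, and almost everywhere
\[
|S_{\Delta_k}f|\le O(1)+\sum_{i\le j}2^{i/2}Y_i=o(2^{j/2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(a) Let $f_j$ be the part of $f$ with $2^{2^{j-1}}<|n_1|+|n_2|\le2^{2^j}$. The hypothesis says that $\sum2^j\|f_j\|_2^2<\infty$. In particular $\sum|f_j|<\infty$ a.e. Since $\rho(\Delta_k)$ is bounded, the rhombi which do not contain $\spec f_j$ have $|A_k-B_k|=O(2^{2^j})$. Theorem \ref{T2}(b) and the Borel--Cantelli lemma give $\sup_k|S_{\Delta_k}f_j|\to0$ a.e. For large $k$ the boundary of $\Delta_k$ cuts at most two of the blocks, and their indices tend to infinity with $k$. This proves the convergence. The smoothness condition implies the hypothesis, because it gives $\|f_j\|_2=O(2^{-\alpha j})$ by Jackson's inequality.

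(b) Apply Lemma \ref{L3} with $M=100\nu L$ and $m=m_s$, so that $g_s$ has degree $O(Q^{2m_s})$. Choose $m_{s+1}\ge4m_s$ growing so fast that $w(|n|)\le2^{-s}m_s$ on $\spec g_s$, and take $\varepsilon_s=m_s^{-1/2}$. By \eqref{p1} we have $\osc(\cG_s,f)\ge c$ for all $s$, so the sums diverge everywhere. Also $\sum|\widehat f(n)|^2w(|n|)\le\sum2^{-s}$. By Bernstein's inequality the modulus of continuity of $f$ is at most
\[
C\sum_sm_s^{-1/2}\min(1,\delta Q^{2m_s}).
\]
The terms with $Q^{2m_s}\le\delta^{-1/2}$ give $O(\delta^{1/2})$, and the others give $O((\log(1/\delta))^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Take $P$ and $\mathcal H$ from Lemma \ref{L9} with $K=4^s$. Increasing each $a$ slightly, we may assume that no frequency of $P$ lies on any of the lines $j=a+\beta l$. We shall choose $u,v,w\in\ZZ^d$ and put
\[
g_s(z)=\Re\big(e^{iw\cdot z}P(v\cdot z,u\cdot z)\big).
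\]
The frequencies of $g_s$ are $\pm n$, where $n=w+jv+lu$ and $(j,l)\in\spec P$. To each half-plane of $\mathcal H$ we assign a ball which contains $n$ exactly when $j<a+\beta l$, and which contains none of the points $-n$. The family $\cG_s$ of these balls then satisfies $\osc(\cG_s,g_s)\ge4^s/2$ everywhere.

Below, $M$ is a large integer for which all the centres are lattice points, and the integer $q$ is large in terms of $M$. The implied constants may depend on $P$ and $\mathcal H$.

Let $d=2$. Put $\kappa=\beta/(1+\beta)$ and
\[
u=(q,1),\qquad v=(q+1,1),\qquad w=Mq^2(1,-q),\qquad\gamma=(\kappa Mq,0).
\]
Since $w\cdot u=0$ and $w\cdot v=Mq^2$, we have
\[
|n-\gamma|^2=|w-\gamma|^2+2Mq^2(1-\kappa)\big(j-\beta l+O(1/q+1/M)\big).
\]
So the radius defined by $r^2=|w-\gamma|^2+2Mq^2(1-\kappa)a$ selects the required points $n$. Next, $|-n-\gamma|^2-r^2=4n\cdot\gamma+O(Mq^2)$, which is positive because $n\cdot\gamma\sim\kappa M^2q^3$ as $q\to\infty$. Finally $r\sim Mq^3$, so $|\gamma|\le Mr^{1/3}$.

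Let $d\ge3$, and let $e_1,\dots,e_d$ be the standard basis. Put
\[
v=e_1,\qquad u=e_2,\qquad w=qe_3,\qquad\gamma=-Me_1+\beta Me_2+e_3 .
\]
Then $|n-\gamma|^2=|w-\gamma|^2+2M(j-\beta l)+j^2+l^2$, and we take $r^2=|w-\gamma|^2+2Ma$. Here $|-n-\gamma|^2-r^2=4q+O(M)>0$ and $|\gamma|\le2M$.

In both cases, as $q\to\infty$ with $M$ fixed, we have $r\sim|n|\sim|w|\to\infty$ and $|\gamma|=o(r)$. So at step $s$ we can take $q$ so large that $\omega(r)\ge2M$, that the new balls contain $U(0,s)$ and the earlier spectra, and that $\spec g_s$ lies outside the earlier balls. Now \eqref{p1} with $\varepsilon_s=2^{-s}$ completes the proof.
\end{proof}

\end{document}
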